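# Defects and $d$-exact categories without weak idempotent completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kvamme proved that a weakly idempotent complete $d$-exact category is $d$-cluster tilting in an exact category, and He and He showed that the hypothesis cannot simply be omitted. We replace it by a weaker condition on the defects of the admissible $d$-exact sequences. In particular, no completeness assumption is needed when the defects have finite length, which covers every $d$-exact structure on a noetherian additive category. Uniqueness and the universal property of the ambient category persist up to passing to a smaller one. For $d=2$, finite length is exactly the condition under which all categories with a given Hom-finite Krull–Schmidt weak idempotent completion are cluster tilting. For every $d\ge 2$, being noetherian on one side is not enough.

## 1. Introduction

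Jasso [Jas] introduced $d$-exact categories to describe the structure carried by a $d$-cluster tilting subcategory of an exact category. Call a $d$-exact category *realizable* if it is equivalent, as a $d$-exact category, to such a subcategory. Building on [Ebr, EN], Kvamme proved that every weakly idempotent complete $d$-exact category is realizable, in a unique weakly idempotent complete exact category [Kva, Theorem A]. This has since been used to classify $d$-exact structures [EW].

Kvamme asked whether weak idempotent completeness can be dropped [Kva, Question 1]. He and He [HH] gave a counterexample for each $d\ge2$. They also reformulated realizability as the existence of a suitable extension-closed subcategory in the ambient category of the completion (Theorem 2.2 below). This leaves the problem of deciding when such a subcategory exists. We construct one under an intrinsic finiteness condition.

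The contravariant and covariant *defects* of an admissible $d$-exact sequence $M_{d+1}\to\cdots\to M_0$ in $\mathcal M$ are the cokernels of
$$\mathcal M(-,M_1)\to\mathcal M(-,M_0)\qquad\text{and}\qquad \mathcal M(M_d,-)\to\mathcal M(M_{d+1},-).$$

**Definition 1.** An object $I\in\mathcal M$ is *removable* if every split epimorphism onto $I$ has a kernel. A finitely generated functor is *negligible* if each of its finitely generated subfunctors is quasi-isomorphic to a bounded complex of functors represented by removable objects. The *reduced length* of a defect is the supremum of the number of non-negligible factors in a finite chain of finitely generated subfunctors.

The reduced length is at most the length, and it is zero if $\mathcal M$ is weakly idempotent complete.

**Theorem A** (Theorem 4.1 and Corollary 4.2). *A $d$-exact category $\mathcal M$ whose defects have finite reduced length is realizable. This applies in each of the following cases.*

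1. *$\mathcal M$ is weakly idempotent complete.*
2. *The contravariant defects have finite length.*
3. *$\mathcal M$ is noetherian, that is, all functors $\mathcal M(-,M)$ and $\mathcal M(M,-)$ are noetherian.*

Case (1) is Kvamme's theorem, which our proof uses. Cases (2) and (3) give a positive answer to his question under the usual finiteness assumptions of higher Auslander–Reiten theory. For example, (3) holds if $\mathcal M$ has an additive generator with two-sided noetherian endomorphism ring. We assume no cancellation property and no bound on Krull dimension or stable rank.

Without weak idempotent completeness the ambient category is not unique [Kva, Example 6.11]. The following substitute is a short consequence of [Kva] and [HH].

**Theorem B** (Theorem 5.1). *Any two ambient exact categories of a realizable $\mathcal M$ contain a common third one. Every exact functor from $\mathcal M$ to an arbitrary exact category extends to some ambient category, uniquely up to isomorphism.*

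The next result shows how far the hypotheses in Theorem A are needed.

**Theorem C** (Theorem 6.1, Propositions 6.3 and 6.4).

1. *Let $\mathcal N$ be an idempotent complete $d$-exact category which is Hom-finite over a field. Suppose that $d=2$, or that $\mathcal N$ is $d$-cluster tilting in $\operatorname{mod}\Lambda$ for a finite-dimensional algebra $\Lambda$. Then all $d$-exact categories with weak idempotent completion $\mathcal N$ are realizable if and only if the defects of $\mathcal N$ have finite length.*
2. *For every $d\geq2$ there is a non-realizable $d$-exact category with an additive generator whose endomorphism ring is right noetherian.*
3. *There is a non-realizable Hom-finite $2$-exact category.*

We outline the proof of Theorem A. Let $\mathcal N$ be the weak idempotent completion of $\mathcal M$, and let $\mathcal E$ be its ambient category. We must choose $M_X\in\mathcal M$ for each $X\in\mathcal E$ so that an iterated extension $N\in\mathcal N$ of objects $X_i\oplus M_{X_i}$ and objects of $\mathcal M$ always lies in $\mathcal M$.

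First we find objects $A_X\in\mathcal M$ such that $N\oplus\bigoplus_iA_{X_i}\in\mathcal M$. This step rests on the additivity of the index up to an error term, an idea due to Palu [Pal] and extended by Jørgensen [Jør].

The main step is to split the objects $A_{X_i}$ off $N$ itself. Taking $M_X$ to be a large power of $A_X$ does not obviously suffice, since all copies of one $A_{X_i}$ may be tied up in extensions with a much larger $X_j$. We free them by an exchange argument which moves factors within the filtration.

The condition in Theorem A is sufficient but not necessary. In fact, the "only if" part of Theorem C(1) fails for general Hom-finite $\mathcal N$ whenever $d\ge3$ (Proposition 6.4).

**Question.** For $d\ge3$, which intrinsic property of $\mathcal N$ is equivalent to the realizability of all $d$-exact categories with weak idempotent completion $\mathcal N$?

Section 2 recalls the results we use and treats reduced length. Section 3 develops the two steps above, and Section 4 proves Theorem A. Sections 5 and 6 prove Theorems B and C.

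**Conventions.** We fix $d\ge2$. All $d$-exact and exact categories are essentially small, and functors are additive. Subcategories are full and closed under isomorphisms and finite direct sums. A *trivial complex* is a finite direct sum of complexes $M\xrightarrow{1}M$.

## 2. Preliminaries

### 2.1. The ambient exact category

We refer to [Bü] for exact categories and to [Jas] for $d$-exact categories. By [Kva, Proposition 2.2], a subcategory $\mathcal N$ of an exact category $\mathcal E$ is $d$-cluster tilting precisely when the following hold: it is closed under summands, $\operatorname{Ext}^i(\mathcal N,\mathcal N)=0$ for $0<i<d$, and each $X\in\mathcal E$ admits exact sequences
$$0\to N_d\to\cdots\to N_1\to X\to0,\qquad 0\to X\to N^1\to\cdots\to N^d\to0\tag{2.1}$$
with $N_i,N^i\in\mathcal N$. Its admissible $d$-exact sequences are the complexes with $d+2$ terms that are homotopy equivalent to acyclic ones [Kva, Theorem 8.1].

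Fix a $d$-exact category $\mathcal M$ with weak idempotent completion $\mathcal N$. Then $\mathcal M$ is *strictly cofinal* in $\mathcal N$: for each $N\in\mathcal N$ there is $M\in\mathcal M$ with $N\oplus M\in\mathcal M$.

**Theorem 2.1** (Kvamme). *The category $\mathcal N$ is $d$-cluster tilting in a weakly idempotent complete exact category $\mathcal E$ with the following properties.*

1. *A complex in $\mathcal M$ with $d+2$ terms is admissible if and only if it is acyclic in $\mathcal E$.*
2. *Every element of $\operatorname{Ext}^d_{\mathcal E}(N,N')$ with $N,N'\in\mathcal N$ is represented by an admissible sequence in $\mathcal N$.*
3. *For each $X\in\mathcal E$ there is $N\in\mathcal N$ such that $X\oplus N$ is an iterated extension of inner cycles. These are the images $Z_j$ of $N_{j+1}\to N_j$, for $1\le j\le d-1$, in admissible sequences $N_\bullet$ of $\mathcal N$.*
4. *A functor from $\mathcal N$ to a weakly idempotent complete exact category which sends admissible sequences to acyclic complexes extends to an exact functor on $\mathcal E$, uniquely up to isomorphism.*

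See [Kva, Theorems 2.9, 5.3 and 6.7, Remark 5.4, Proposition 3.17, Lemmas 6.4 and 6.5]. Every admissible sequence of $\mathcal N$ becomes one of $\mathcal M$ after adding a trivial complex over $\mathcal M$. This does not change its defects.

Call an extension-closed subcategory $\mathcal B\subseteq\mathcal E$ a *realization* of $\mathcal M$ if

- (R1) $\mathcal B\cap\mathcal N=\mathcal M$, and
- (R2) for each $X\in\mathcal E$ there is $M_X\in\mathcal M$ with $X\oplus M_X\in\mathcal B$.

**Theorem 2.2** ([HH, Theorem 2.1 and its proof]). *If $\mathcal B$ is a realization, then $\mathcal M$ is $d$-cluster tilting in $\mathcal B$ with its given $d$-exact structure, and $\mathcal E$ is the weak idempotent completion of $\mathcal B$. Conversely, every exact category containing $\mathcal M$ in this way is equivalent to a realization, compatibly with the inclusions of $\mathcal M$.*

If we start instead with a weakly idempotent complete $\mathcal N$, then any strictly cofinal subcategory is closed under $d$-extensions, as one sees by adding trivial complexes in the middle degrees. It therefore inherits a $d$-exact structure by [Kla1, Corollary 5.15]; compare the proof of [Kva, Theorem 8.1]. Thus the $d$-exact categories with weak idempotent completion $\mathcal N$ are the strictly cofinal subcategories of $\mathcal N$.

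### 2.2. Reduced length

An object $I\in\mathcal M$ is removable if and only if
$$N\in\mathcal N\ \text{ and }\ N\oplus I\in\mathcal M\quad\Longrightarrow\quad N\in\mathcal M.$$
Hence the notion is self-dual, and the removable objects form an additive subcategory $\mathcal I$.

By a *module* we mean a functor $\mathcal M^{\mathrm{op}}\to\mathrm{Ab}$, or equivalently $\mathcal N^{\mathrm{op}}\to\mathrm{Ab}$. Everything below also applies to covariant functors. For $\mathcal C=\mathcal M$ or $\mathcal I$, we regard $K^b(\mathcal C)$ as a triangulated subcategory of the derived category of modules. Note that $K^b(\mathcal M)$ contains $\mathcal N$.

Let $\mathcal H(\mathcal C)$ consist of the finitely generated modules all of whose finitely generated submodules lie in $K^b(\mathcal C)$. Thus $\mathcal H(\mathcal I)$ is the category of negligible modules.

**Lemma 2.3.** *The category $\mathcal H(\mathcal M)$ is closed under kernels, cokernels and extensions, and $\mathcal H(\mathcal I)$ is a Serre subcategory of it.*

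*Proof.* Modules in $K^b(\mathcal M)$ are finitely presented. So a morphism from a finitely generated module to an object of $\mathcal H(\mathcal C)$ has finitely generated kernel.

Since $K^b(\mathcal C)$ is triangulated, $\mathcal H(\mathcal C)$ is closed under finitely generated submodules and under quotients by them. Let $G$ be a finitely generated submodule of an extension of $F''$ by $F'$, where $F',F''\in\mathcal H(\mathcal C)$. Then $G$ is an extension of finitely generated submodules of $F''$ and $F'$, so $G\in K^b(\mathcal C)$. The assertions follow. ∎

The reduced length $\ell(F)$ of $F\in\mathcal H(\mathcal M)$ is its length in $\mathcal H(\mathcal M)/\mathcal H(\mathcal I)$, so it is additive on short exact sequences. From now on, subquotients are taken in $\mathcal H(\mathcal M)$.

For $X\in\mathcal E$ put
$$hX=\mathcal E(-,X)|_{\mathcal M},\qquad HX=\operatorname{Ext}^1_{\mathcal E}(-,X)|_{\mathcal M},\qquad H'X=\operatorname{Ext}^1_{\mathcal E}(X,-)|_{\mathcal M}.$$
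The functors $H$ and $H'$ are half exact and vanish on $\mathcal N$.

**Lemma 2.4.** *For every $X\in\mathcal E$ we have $hX\in K^b(\mathcal M)$ and $HX\in\mathcal H(\mathcal M)$, and dually. If all defects have finite reduced length, then*
$$\ell(X):=\ell(HX)+\ell(H'X)<\infty.$$

*Proof.* By dimension shifting, $h$ sends the first sequence in (2.1) to an exact sequence. Hence $hX\in K^b(\mathcal M)$.

A conflation $X\to N\to Z$ with $N\in\mathcal N$ shows that $HX$ is a quotient of $hZ$, so it is finitely generated. A finitely generated submodule $F\subseteq HX$ is generated by the class of a single conflation $X\to Y\to M$ with $M\in\mathcal M$. The exact sequence
$$0\to hX\to hY\to hM\to F\to0\tag{2.2}$$
gives $F\in K^b(\mathcal M)$.

For the inner cycles of an admissible sequence, $HZ_1$ is the contravariant defect, and $HZ_j=0$ for $j\ge2$ by dimension shifting. Theorem 2.1(3) and half exactness now give $\ell(HX)<\infty$. The argument for $H'X$ is dual. ∎

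The next lemma is a form of the duality between the two defects. For the role of this duality and of the finite length condition in classifying exact and $d$-exact structures, see [Eno, Kla2].

**Lemma 2.5.** *Let $D$ and $D'$ be the contravariant and covariant defects of an admissible sequence. If one of them has finite length, or if both are noetherian, then both have finite length.*

*Proof.* Let $N_\bullet$ be admissible in $\mathcal N$, with class $\gamma$ and last morphism $p\colon N_1\to N_0$. Dimension shifting gives an exact sequence of functors on $\mathcal N$
$$\mathcal N(N_d,-)\to\mathcal N(N_{d+1},-)\xrightarrow{\ \cdot\gamma\ }\operatorname{Ext}^d(N_0,-)\xrightarrow{\ \cdot p\ }\operatorname{Ext}^d(N_1,-).\tag{2.3}$$
Let $\delta$ be the class of the given sequence. By (2.3) and its dual, $D'$ consists of the classes $a\delta$ and $D$ of the classes $\delta c$. They are paired by $(a\delta,\delta c)\mapsto a\delta c$.

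A finitely generated subfunctor $G\subseteq D'$ is generated by one class $\gamma=a\delta$. Represent $\gamma$ by an admissible sequence with last morphism $p$. Then $\delta p$ annihilates $G$. By (2.3), every element of $D'$ annihilated by $\delta p$ lies in $G$.

So $G$ equals its double annihilator. Taking annihilators therefore turns strict chains of finitely generated subfunctors of $D'$ into strict chains in $D$, with the order reversed. The same holds with $D$ and $D'$ interchanged, and both claims follow. ∎

## 3. Filtrations

A *filtration* of $E\in\mathcal E$ is a sequence of inflations $0=E_0\to E_1\to\cdots\to E_n=E$. We write $E_{[a,b]}=E_b/E_{a-1}$ and call $B_a=E_{[a,a]}$ the *factor* at position $a$.

In this section we assume that all defects have finite reduced length.

### 3.1. Bounding the missing summand

We repeatedly use the following fact. If the outer terms of a triangle are represented by bounded complexes $C$ and $C'$ over $\mathcal M$, then the middle term is represented by a complex with underlying graded object $C\oplus C'$.

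**Lemma 3.1.** *Let $D\in\mathcal H(\mathcal M)$ have reduced length $m<\infty$. There are bounded complexes $C^1,\dots,C^m$ over $\mathcal M$ with the following property. Every subquotient of $D$ is represented by a bounded complex whose underlying graded object is the direct sum of some of the $C^i$, each used at most once, and a graded object with removable terms.*

*Proof.* This is clear if $m=0$. Otherwise choose a chain $0=D_0\subseteq\cdots\subseteq D_m=D$ whose factors $S_i$ have reduced length one, and let $C^i$ represent $S_i$.

A subquotient of $D$ has an induced filtration with factors $U_i'/U_i$, where $U_i\subseteq U_i'\subseteq S_i$. Either $U'_i/U_i$ is negligible, or both $U_i$ and $S_i/U'_i$ are. In the second case $U'_i/U_i$ is represented by $C^i$ together with removable terms. Taking iterated extensions proves the claim. ∎

For each $X\in\mathcal E$, fix a bounded complex over $\mathcal M$ representing $hX$, and fix complexes as in Lemma 3.1 for $HX$ and for $H'X$. Let
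$$A_X\in\mathcal M$$
be the direct sum of all terms of all these complexes.

A module represented by a bounded complex of projectives is a quotient of the term in degree $0$, because the cycles in that degree form a direct summand. This gives the following property.

> **(G)** Every subquotient $Q$ of $HX$ or $H'X$ is generated by one element of $Q(A_X\oplus I)$ for some removable $I$. If $Q$ is negligible, it is generated by one element of $Q(I)$ for some removable $I$.

**Proposition 3.2.** *Suppose that $N\in\mathcal N$ has a filtration whose factors are, in some order, $X_1,\dots,X_r$ and objects of $\mathcal M$. Then*
$$N\oplus A_{X_1}\oplus\cdots\oplus A_{X_r}\in\mathcal M.$$

*Proof.* Write $E=N$. The conflation $B_a\to E_{[a,n]}\to E_{[a+1,n]}$ gives an exact sequence
$$0\to hB_a\to hE_{[a,n]}\to hE_{[a+1,n]}\to F_a\to0,$$
where $F_a$ is a finitely generated submodule of $HB_a$. Hence, in the derived category, $hN$ is an iterated extension of the objects $hB_a$ and $F_a[-1]$.

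If $B_a$ is one of the $X_i$, use the chosen complex for $hB_a$ and Lemma 3.1 for $F_a$. For the other factors, $F_a=0$, and $hB_a$ is represented by $B_a$ in degree $0$. We obtain a bounded complex $C$ over $\mathcal M$ which is homotopy equivalent to $N$. By construction, the sum $C_{\mathrm{odd}}$ of its terms of odd degree satisfies
$$C_{\mathrm{odd}}\oplus M\cong A_{X_1}\oplus\cdots\oplus A_{X_r}\oplus I$$
for some $M\in\mathcal M$ and some removable $I$.

The cone of the homotopy equivalence is bounded and contractible, so its even and odd parts are isomorphic. Thus $N\oplus C_{\mathrm{odd}}\cong C_{\mathrm{even}}$, and
$$N\oplus A_{X_1}\oplus\cdots\oplus A_{X_r}\oplus I\cong C_{\mathrm{even}}\oplus M\in\mathcal M.$$
Since $I$ is removable, the result follows. ∎

### 3.2. Moving factors

Fix a filtration of $E$. For $a\le b$ put
$$F_{a,b}=\operatorname{Ker}\bigl(HB_a\to HE_{[a,b]}\bigr),$$
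and for $a\ge b$ put
$$F'_{a,b}=\operatorname{Ker}\bigl(H'B_a\to H'E_{[b,a]}\bigr).$$
These finitely generated subfunctors grow as $b$ moves away from $a$.

**Definition 3.3.** For $a\ne b$, the *obstruction* $O(a,b)$ is $F_{a,b}/F_{a,b-1}$ if $a<b$, and $F'_{a,b}/F'_{a,b+1}$ if $a>b$. The factor at $a$ *holds* the factor at $b$ if $O(a,b)\ne0$. It holds it *firmly* if $O(a,b)$ is not negligible.

The factor $B_a$ firmly holds at most $\ell(B_a)$ factors, and a factor in $\mathcal N$ holds none. Adding an object $K\in\mathcal N$ to all $E_j$ with $j\ge b$ changes no obstruction, since $HK=0=H'K$.

**Lemma 3.4.** *Suppose that $B_b\in\mathcal N$ is held by no factor. Then $E\cong E'\oplus B_b$, where $E'$ has a filtration with the remaining factors and with the same obstructions between them.*

*Proof.* We show by descending induction on $a\le b$ that $E_{[a,b]}\to B_b$ splits. The case $a=b$ is trivial.

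For $a<b$, let $\xi\in (HE_{[a,b-1]})(B_b)$ be the class of this deflation. By induction, $\xi$ maps to zero in $HE_{[a+1,b-1]}$. So it is the image of some $x\in(HB_a)(B_b)$. Since $\xi$ maps to zero in $HE_{[a,b]}$, we have $x\in F_{a,b}=F_{a,b-1}$. Hence $\xi=0$.

We thus get a section $s\colon B_b\to E_b$. Dually, $B_b\to E_{[b,n]}$ has a retraction. This gives a morphism $r\colon E\to B_b$ extending the projection $E_b\to B_b$, so $rs=1$.

As $\mathcal E$ is weakly idempotent complete, we obtain compatible decompositions $E_j=\operatorname{Ker}(r|_{E_j})\oplus B_b$ for $j\geq b$, with $\operatorname{Ker}(r|_{E_b})=E_{b-1}$. The filtration of $E$ therefore arises from one of $E'=\operatorname{Ker}r$ by adding $B_b$ from position $b$ on. ∎

**Lemma 3.5.** *Suppose that $B_b,K\in\mathcal N$, and that $O(a,b)$ is generated by one element of $O(a,b)(K)$. Then $E\oplus K$ has a filtration with the old factors and a new factor $K$ next to $B_b$, such that*

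1. *$B_a$ no longer holds $B_b$;*
2. *each obstruction between old factors is a subquotient of what it was before.*

*Proof.* By duality we may assume $a<b$. Choose $x\in F_{a,b}(K)$ whose class generates $O(a,b)$, and let $\xi$ be the class of $E_{[a,b-1]}\to E_{[a,b]}\to B_b$. The image of $x$ in $HE_{[a,b-1]}$ maps to zero in $HE_{[a,b]}$. It therefore equals $\xi f$ for some $f\colon K\to B_b$.

Add $K$ to all $E_j$ with $j\geq b$. Pull back $E_b\oplus K\to B_b\oplus K$ along the split inflation $\binom f1\colon K\to B_b\oplus K$. This gives a refinement
$$E_{b-1}\to E^\circ\to E_b\oplus K$$
with factors $K$ and $B_b$. The chains defining the obstructions are only refined, so (2) holds.

The conflation $E_{[a,b-1]}\to E^\circ/E_{a-1}\to K$ has class $\xi f$. Hence the kernel of $HB_a\to H(E^\circ/E_{a-1})$ contains $x$ as well as $F_{a,b-1}$. It therefore equals $F_{a,b}$, which proves (1). ∎

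## 4. The embedding theorem

**Theorem 4.1.** *Assume that the defects of $\mathcal M$ have finite reduced length. Let $\mathcal B$ be the smallest extension-closed subcategory of $\mathcal E$ containing $\mathcal M$ and the objects*
$$X\oplus A_X^{\,\ell(X)+1},\qquad X\in\mathcal E.$$
*Then $\mathcal B$ is a realization of $\mathcal M$. In particular, $\mathcal M$ is $d$-cluster tilting in $\mathcal B$ with its given $d$-exact structure.*

*Proof.* Condition (R2) is clear. Let $N\in\mathcal B\cap\mathcal N$. We must show that $N\in\mathcal M$.

The object $N$ has a filtration whose factors are objects $X_1,\dots,X_r$ of $\mathcal E$, together with $\ell(X_i)+1$ copies of $A_{X_i}$ for each $i$, and further objects of $\mathcal M$.

Consider the following data: a removable object $I$, a filtration of $N\oplus I$ whose factors are $X_1,\dots,X_r$ and objects of $\mathcal M$, and pairwise disjoint sets $\Sigma_1,\dots,\Sigma_r$ of the latter factors, where each factor in $\Sigma_i$ is isomorphic to $A_{X_i}$. Call the factors in $\Sigma_1\cup\dots\cup\Sigma_r$ *spare*, and let $p_i$ be the number of spare factors firmly held by $X_i$. We call such data a *configuration* if
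$$|\Sigma_i|>p_i\qquad\text{for all }i.\tag{4.1}$$
Since $p_i\le\ell(X_i)$, the given filtration provides a configuration with $I=0$.

Choose a configuration which minimizes the number of pairs $(i,b)$ such that $X_i$ holds the spare factor at $b$. We claim that this number is zero.

Suppose first that $X_i$ holds a spare factor, but not firmly. By (G), we can apply Lemma 3.5 with $K$ removable. We replace $I$ by $I\oplus K$ and keep the sets $\Sigma_j$. No $p_j$ increases, so this is a configuration with fewer pairs, a contradiction.

Thus all pairs are firm. Only the $X_i$ can hold other factors, so at most $\sum_ip_i$ spare factors are held. Suppose that $J=\{i\mid p_i>0\}$ is non-empty. By (4.1),
$$\sum_{i\in J}|\Sigma_i|>\sum_{i\in J}p_i=\sum_{i=1}^rp_i.$$
So for some $i\in J$, a factor in $\Sigma_i$ is not held at all. Split it off using Lemma 3.4.

Since $p_i>0$, the factor $X_i$ still holds some spare factor. By (G), we can apply Lemma 3.5 to this pair with $K=A_{X_i}\oplus I'$ for some removable $I'$. The result is a filtration of $N\oplus I\oplus I'$. We do not declare the new factor spare.

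Now $|\Sigma_i|$ has dropped by one and $p_i$ has dropped by at least one. The other $|\Sigma_j|$ are unchanged, and no $p_j$ has increased. So (4.1) still holds, and there are fewer pairs. This contradiction proves the claim.

Hence no spare factor is held, and each $\Sigma_i$ is non-empty by (4.1). Applying Lemma 3.4 once for each $i$ gives
$$N\oplus I\cong N'\oplus A_{X_1}\oplus\cdots\oplus A_{X_r},$$
where $N'$ has a filtration with factors $X_1,\dots,X_r$ and objects of $\mathcal M$. As a summand of $N\oplus I$, the object $N'$ lies in $\mathcal N$. Proposition 3.2 gives $N\oplus I\in\mathcal M$, and so $N\in\mathcal M$.

This proves (R1). The last assertion follows from Theorem 2.2. ∎

**Corollary 4.2.** *Theorem 4.1 applies in the three cases of Theorem A.*

*Proof.* In case (1) we have $\mathcal I=\mathcal M$, so all defects are negligible by Lemma 2.4. In cases (2) and (3), all defects have finite length by Lemma 2.5. ∎

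## 5. The universal property

Let $\mathcal C$ be any exact category. Call a functor $F\colon\mathcal M\to\mathcal C$ *exact* if every admissible sequence has acyclic image after adding a suitable trivial complex over $\mathcal M$. For weakly idempotent complete $\mathcal C$ this is the notion used in [Kva]. The inclusion of $\mathcal M$ into a realization is exact by [Kva, Remark 8.3].

**Theorem 5.1.** *Let $\mathcal B$ be a realization of $\mathcal M$.*

1. *The intersection of $\mathcal B$ with any other realization is a realization.*
2. *Every exact functor $F\colon\mathcal M\to\mathcal C$ extends to an exact functor $\mathcal B'\to\mathcal C$ for some realization $\mathcal B'\subseteq\mathcal B$. The extension to $\mathcal B'$ is unique up to isomorphism.*

*Proof.* Let $\mathcal D\subseteq\mathcal E$ be an extension-closed subcategory which contains $\mathcal M$ and satisfies (R2). Then $\mathcal B\cap\mathcal D$ is a realization, since we may add the two choices of $M_X$. This proves (1).

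For (2), let $\widehat{\mathcal C}$ be the weak idempotent completion of $\mathcal C$. It contains $\mathcal C$ as an extension-closed subcategory, and its bounded acyclic complexes are closed under homotopy equivalence [Bü, Corollary 10.14]. By Theorem 2.1(4), $F$ extends to an exact functor $\overline F\colon\mathcal E\to\widehat{\mathcal C}$. Put $\mathcal D=\overline F^{\,-1}(\mathcal C)$.

Consider the objects $X$ such that $X\oplus M\in\mathcal D$ for some $M\in\mathcal M$. This class is closed under extensions, and under adding and deleting summands from $\mathcal N$. It contains the inner cycles because $F$ is exact. By Theorem 2.1(3), it is all of $\mathcal E$.

So we may take $\mathcal B'=\mathcal B\cap\mathcal D$. Any exact extension to $\mathcal B'$ induces one on its weak idempotent completion $\mathcal E$, so uniqueness follows from Theorem 2.1(4). ∎

## 6. Defects of infinite length

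The obstructions in this section come from the following consequence of (R1) and (R2).

> **(∗)** If $\mathcal M$ is realizable, there are objects $M_X\in\mathcal M$, for $X\in\mathcal E$, such that $N\oplus M_{X_1}\oplus\cdots\oplus M_{X_r}\in\mathcal M$ whenever $N\in\mathcal N$ has a filtration with factors $X_1,\dots,X_r$ and objects of $\mathcal M$.

### 6.1. A converse

**Theorem 6.1.** *Let $\mathcal N$ be an idempotent complete $d$-exact category, Hom-finite over a field. Suppose that $d=2$, or that $\mathcal N$ is $d$-cluster tilting in $\operatorname{mod}\Lambda$ for a finite-dimensional algebra $\Lambda$. Then every strictly cofinal subcategory of $\mathcal N$ is realizable if and only if the defects of $\mathcal N$ have finite length.*

*Proof.* The "if" part follows from Theorem 4.1. For the converse, suppose that some defect $D$ has infinite length. By Lemma 2.5, we may take $D$ contravariant.

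The split Grothendieck group $G$ of $\mathcal N$ is free on the indecomposables. There are infinitely many of these, since otherwise $D$ would have finite length. If a homomorphism $\varphi\colon G\to\mathbb Z$ is positive on some object, then
$$\mathcal N_\varphi=\{N\in\mathcal N\mid\varphi(N)\ge0\}$$
is strictly cofinal. We choose $\varphi$ so that $\mathcal N_\varphi$ violates (∗).

*The case of $\operatorname{mod}\Lambda$.* Choose pairwise non-isomorphic indecomposables $T^+,T_1,T_2,\dots$ in $\mathcal N$, and let $l_n$ be the length of the $\Lambda$-module $T_n$. Choose $\varphi$ with $\varphi(T^+)=1$ and $\varphi(T_n)=-nl_n$.

If (∗) held, let $M$ be the sum of the objects $M_S$ over the simple modules $S$. A composition series of $T_n$ would give $T_n\oplus M^{l_n}\in\mathcal N_\varphi$. This says $\varphi(M)\ge n$ for all $n$, which is absurd.

*The case $d=2$.* Write $D=HX$, where $X$ is the inner cycle of the corresponding sequence. Let $\chi$ be the Euler characteristic on $K^b(\mathcal N)$, with values in $G$.

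We claim that the classes $\chi(F)$ of the finitely generated submodules $F\subseteq D$ involve infinitely many indecomposables. Otherwise the functions $N\mapsto\dim F(N)$, which depend linearly on $\chi(F)$, span a finite-dimensional space. They are then determined by their values on finitely many objects, and these values are bounded by those for $D$. So only finitely many such functions occur. This is impossible, because $D$ has arbitrarily long chains of finitely generated submodules.

Fix two non-isomorphic indecomposables $T^+$ and $T^-$. By the claim, we can choose finitely generated submodules $F_n\subseteq D$ and indecomposables $T_n\not\cong T^\pm$ such that $T_n$ occurs in $\chi(F_n)$ but not in $\chi(F_m)$ for $m<n$. Put $\varphi(T^\pm)=\pm1$, and let $\varphi$ vanish on all indecomposables other than $T^\pm$ and the $T_n$. Choose the values $\varphi(T_n)$ recursively so that
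$$\varphi\chi(F_n)\ge n.$$
Every object of $\mathcal N$ is a summand of one on which $\varphi$ vanishes.

For each $n$ we can therefore choose a conflation $X\to Y\to M$ whose class generates $F_n$, with $M\in\mathcal N$ and $\varphi(M)=0$. Since $d=2$, there is also a conflation $M'\to N\to Y$ with $M',N\in\mathcal N$ and $\varphi(M')=0$. Thus $N$ has a filtration with factors $M',X,M$, and $M,M'\in\mathcal N_\varphi$. By (2.2),
$$[N]-[M']=\chi(hY)=\chi(hX)+[M]-\chi(F_n).$$
If (∗) held, we would get
$$0\le\varphi(N\oplus M_X)\le\varphi\chi(hX)+\varphi(M_X)-n$$
for all $n$, a contradiction. ∎

### 6.2. Examples

The following construction modifies the familiar $d$-cluster tilting subcategory for a linearly oriented quiver with radical square zero, by localizing at one vertex.

Let $R$ be a Dedekind domain with field of fractions $K$. We also allow the *graded case*, in which $k$ is a field, $R=k[t]$, $K=k[t^{\pm1}]$, all modules are graded, and all morphisms have degree zero.

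Let $\mathcal E$ be the category of complexes of $R$-modules $X_d\to\cdots\to X_0$ in which $X_1,\dots,X_d$ are finitely generated projective and $X_0$ is a finitely generated $K$-module. With the termwise split conflations, $\mathcal E$ is an idempotent complete exact category. For a finitely generated projective module $Y$, define:

- $T_0Y$ is $Y\otimes_RK$ in degree $0$;
- $T_1Y$ is $Y\to Y\otimes_RK$ in degrees $1,0$;
- $T_jY$ is $Y\xrightarrow1Y$ in degrees $j,j-1$, for $2\le j\le d$;
- $T_{d+1}Y$ is $Y$ in degree $d$.

Let $\mathcal N$ consist of the summands of finite direct sums of these complexes.

**Lemma 6.2.** *The subcategory $\mathcal N$ is $d$-cluster tilting in $\mathcal E$. It consists of the complexes that are exact in degrees $1,\dots,d-1$.*

*Proof.* For $j\le d$ we have $\mathcal E(T_jY,X)=\operatorname{Hom}_R(Y,X_j)$. Hence
$$0\to T_0Y\to T_1Y\to\cdots\to T_dY\to T_{d+1}Y\to0\tag{6.1}$$
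is a projective resolution of $T_{d+1}Y$, and
$$\operatorname{Ext}^i(T_{d+1}Y,X)=\operatorname{Hom}_R(Y,\mathrm H_{d-i}X)\qquad\text{for }0<i<d.$$
This gives $\operatorname{Ext}^i(\mathcal N,\mathcal N)=0$ for $0<i<d$. It also shows that the second assertion follows from the first.

Finitely generated torsion-free $R$-modules are projective. So every object of $\mathcal E$ is a direct sum of some $T_{d+1}Y$ and of two-term complexes with injective differential. Those in degrees $1,0$ have the form $T_1Y\oplus T_0Y'$.

Let $Y\to Z$ be an injection of finitely generated projectives, and let $U_j$ be this complex placed in degrees $j+1,j$, for $1\le j\le d-1$. Put $U_0=(Y\to Z\otimes_RK)$ and $U_d=T_{d+1}Z$. Both lie in $\mathcal N$, and there are conflations
$$U_{j-1}\to T_{j+1}Y\oplus T_jZ\to U_j\qquad(1\le j\le d).$$
Splicing them gives the sequences (2.1) for each $U_j$. ∎

**Proposition 6.3.** *For every $d\ge2$ there is a non-realizable $d$-exact category with an additive generator whose endomorphism ring is right noetherian.*

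*Proof.* Choose a Dedekind domain $R$ with class group $\mathbb Z$, which exists by [Cla]. For a finitely generated projective module $Y$, let $\deg Y\in\mathbb Z$ be the class of its determinant. Put
$$\mathcal M=\{N\in\mathcal N\ :\ |\deg \mathrm H_dN|\le\operatorname{rank}\mathrm H_dN\}.$$
This is an additive subcategory, and adding copies of $T_{d+1}R$ shows that it is strictly cofinal.

The object $T=\bigoplus_jT_jR$ is an additive generator of $\mathcal M$. The group $\mathcal E(T_jR,T)$ is finitely generated over $\operatorname{End}(T_jR)$, which is $K$ for $j=0$ and $R$ otherwise. Hence $\operatorname{End}(T)$ is right noetherian.

Let $L_n$ be an invertible module of degree $n$. Since $L_n\oplus L_n^{-1}\cong R^2$, there is an idempotent $e_n\in\operatorname{End}(R^2)$ with kernel $L_n$. Consider the complex
$$N_n=\bigl(R^2\xrightarrow{e_n}R^2\xrightarrow{1-e_n}\cdots\to R^2\to K^2\bigr),$$
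whose differentials are alternately induced by $e_n$ and $1-e_n$. It lies in $\mathcal N$, and $\mathrm H_dN_n\cong L_n$.

The complex $N_n$ is filtered by its terms, which do not depend on $n$. So (∗) would give a single object $M$ with $N_n\oplus M\in\mathcal M$ for all $n$. This fails for large $n$. ∎

Passing to opposite categories shows that left noetherian is not enough either.

**Proposition 6.4.** *In the graded case, $\mathcal N$ is Hom-finite and has a defect of infinite length. If $d=2$, it has a non-realizable strictly cofinal subcategory. If $d\ge3$, all its strictly cofinal subcategories are realizable.*

*Proof.* Hom-finiteness is clear. The indecomposables are $T_0=T_0R$ and $T_{j,n}=T_j(R(n))$, for $1\le j\le d+1$ and $n\in\mathbb Z$. The contravariant defect of (6.1) for $Y=R$ is supported on the objects $T_{d+1,n}$, where it is the graded module $R$. It has infinite length, so the case $d=2$ follows from Theorem 6.1.

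Let $d\ge3$. For $X\in\mathcal E$ and $j\ge1$, let $x_{j,n}$ be the multiplicity of $R(n)$ in the term of $X$ of degree $j$. Let $x_0$ be the rank of the term of degree $0$. Define
$$b_{T_{j,n}}(X)=\sum_{i=1}^dx_{i,n},\qquad b_{T_0}(X)=x_0+\sum_{i,n}x_{i,n}.$$
These numbers are additive in $X$, and for fixed $X$ almost all of them vanish.

Suppose that $N\in\mathcal N$ has a filtration with factors $X^1,\dots,X^r$ and objects of $\mathcal N$ with direct sum $M$. Put $X=\bigoplus_iX^i$, and write $[N]-[M]=\sum_Tc_T[T]$ in the split Grothendieck group.

Since $d\ge3$, the objects $T_{2,n}$ and $T_{3,n}$ are both projective and injective. As factors they split off, as in the proof of Lemma 3.4. Hence $c_{T_{2,n}},c_{T_{3,n}}\ge0$. Comparing the terms of the complexes gives
$$c_{T_{j,n}}+c_{T_{j+1,n}}=x_{j,n}\quad(1\le j\le d),\qquad c_{T_0}+\sum_nc_{T_{1,n}}=x_0.$$
Starting from the equation for $j=2$, we obtain $|c_T|\le b_T(X)$ for every indecomposable $T$.

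Now let $\mathcal M$ be strictly cofinal. For each $T$, choose $V_T\in\mathcal M$ with $V_T\oplus T\in\mathcal M$, and put $W_T=V_T\oplus V_T\oplus T$. Then $[W_T]$ and $[W_T]\pm[T]$ are classes of objects of $\mathcal M$.

Let $\mathcal B$ be the extension closure of $\mathcal M$ and the objects $X\oplus\bigoplus_TW_T^{\,b_T(X)}$ for $X\in\mathcal E$. By the bound above, every $N\in\mathcal B\cap\mathcal N$ has the same class as an object of $\mathcal M$. The Krull–Schmidt property gives $N\in\mathcal M$, so $\mathcal B$ is a realization. ∎
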